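\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathbb M}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CL}{\mathcal L}
\newcommand{\tree}{\omega^{<\omega}}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\newcommand{\ACF}{\mathrm{ACF}}
\newcommand{\ACFO}{\mathrm{ACFO}}

\begin{document}

\title{Short proofs of the preservation theorems for NATP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the preservation theorems for NATP due to Ahn, Kim, Lee and Lee, and of their theorem that ACFO is NATP.

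First, we show by a single induction that in an NATP theory, an invariant set of formulas which is consistent along the antichains of an indiscernible tree is consistent along the whole tree.

We then apply this to Fra\"iss\'e limits, dense/co-dense expansions, generic expansions, pairs of fields and ACFO. For generic expansions, the argument needs neither modularity nor strong minimality.
\end{abstract}

\maketitle

\section{Introduction}

The antichain tree property (ATP) was introduced by Ahn and Kim \cite{AK}. It implies both TP$_2$ and SOP$_1$, so the theories without it, the NATP theories, include all NTP$_2$ and all NSOP$_1$ theories. Its combinatorics was developed in \cite{AKL}. Building on that work, Ahn, Kim, Lee and Lee \cite{AKLL} proved a series of theorems, which we collect in one statement. The constructions are recalled in the sections that treat them.

\begin{theorem}\label{thm:main}\leavevmode
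\begin{enumerate}
\item Parametrizations and sums of Fra\"iss\'e limits with strong amalgamation preserve NATP.
\item Lovely pairs and $H$-structures of geometric theories, and expansions of vector spaces by a dense/co-dense submodule, preserve NATP.
\item If $T_1,T_2$ are NATP theories in disjoint languages which eliminate $\exists^\infty$, then their generic union $\widetilde T$ is NATP.
\item If a theory $T$ of fields is NATP, NTP$_1$ or NTP$_2$, then so is $\ACF_T$.
\item The theory $\ACFO$ of algebraically closed fields with a generic multiplicative circular order is NATP.
\end{enumerate}
\end{theorem}

The purpose of this paper is to give a simpler proof of the whole of Theorem \ref{thm:main}. Item (3) is stronger than its counterpart in \cite{AKLL}. There $T_1$ is strongly minimal or has a modular pregeometry, $T_2$ has trivial algebraic closure, and further amalgamation conditions are assumed.

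The arguments of \cite{AKLL} rest on four results of \cite{AKL}: the one-variable theorem, the equivalence of $k$-ATP with ATP, a partition theorem for uncountable trees, and a criterion for NATP in terms of indiscernible paths. We replace them by Theorem \ref{thm:lift}, which is proved from the modeling property by induction on the number of non-maximal nodes of a finite set. It descends from the antichain collapse lemmas and the criterion of \cite[Section 3]{AKL}. Its advantage is that it produces a realization over which the \emph{whole tree} is indiscernible. Such a realization can be added to the base, which gives the one-variable theorem at once. It is also automatically in general position, which removes most of the work from (3) and (5).

Two recent papers are related. J. Kim \cite{Kim} proves (4) and the statements in (2), with the submodule a subspace over a subfield, for a large family of dividing lines. His method is an ``$n$-variable theorem'' for generalized indiscernibles. Items (1), (3) and (5) are not among the applications listed there. Chini \cite{Chi} proves that generic endomorphisms of vector spaces preserve NATP, by converting forced linear dependencies into ATP.

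Section \ref{sec:prelim} fixes notation, and Section \ref{sec:types} proves Theorem \ref{thm:lift}. Section \ref{sec:fraisse} proves (1).

Section \ref{sec:dense} proves (2), and Section \ref{sec:pair} proves (4). Both use the division into small and large sets from \cite{BK,DK}, which also underlies \cite[Section 4]{AKLL}.

Section \ref{sec:generic} proves (3). As in \cite{AKLL}, we amalgamate in each reduct and glue the results by genericity. The control of algebraic closures needed for this is analogous to that in \cite{KR}.

Section \ref{sec:examples} proves (5). The general plan, amalgamating the field and the ordered group separately, is again that of \cite{AKLL}. We do not need the one-variable theorem, the boundary property $B(3)$, quantifier elimination for circularly ordered groups, or the axioms of $\ACFO$ on multiplicatively large sets.

No result of \cite{AK,AKL,AKLL,Kim,Chi} is used in the proofs. Apart from textbook material and the modeling property, we quote the basic structure theory of the constructions and, for the NTP$_1$ and NTP$_2$ parts of (4), standard facts on these two properties.

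\section{Preliminaries}\label{sec:prelim}

We work in a monster model $\M$. Tuples are small but may be infinite. An incomplete theory is NATP if all its completions are.

\begin{notation}
On $\tree$ we have the extension order $\unlhd$, the meet $\wedge$ and the lexicographic order $<_{lex}$. Concatenation is written as juxtaposition. The \emph{cone} above $r$ is $\{\nu:r\unlhd\nu\}$. An \emph{antichain} is a set of pairwise incomparable nodes. Two finite tuples of nodes are \emph{strongly isomorphic} if they have the same quantifier-free type in $\{\unlhd,\wedge,<_{lex}\}$.
\end{notation}

\begin{definition}
A formula $\varphi(x,y)$ has \emph{ATP} if there is a \emph{witness} $(a_\eta)_{\eta\in\tree}$ such that $\{\varphi(x,a_\eta):\eta\in X\}$ is consistent for each antichain $X$, and $\varphi(x,a_\eta)\wedge\varphi(x,a_\nu)$ is inconsistent whenever $\eta\lhd\nu$. A theory is \emph{NATP} if no formula has ATP.
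\end{definition}

This agrees with the definition by $2^{<\omega}$, since each of the two trees embeds in the other as a partial order. Parameters in $\varphi$ can be absorbed into $y$. A formula with ATP has the independence property: use the antichains $\{\langle i\rangle:i\in S\}\cup\{\langle i,0\rangle:i\notin S\}$ for $S\subseteq\omega$.

\begin{fact}[Modeling property, \cite{TT,KKS}]\label{fact:modeling}
For any $(a_\eta)_{\eta\in\tree}$ and any set $Z$, there is $(b_\eta)_{\eta\in\tree}$ such that
\begin{enumerate}
\item $b_{\bar\eta}\equiv_Z b_{\bar\nu}$ whenever $\bar\eta,\bar\nu$ are strongly isomorphic;
\item each formula over $Z$ true of $b_{\bar\eta}$ is true of $a_{\bar\nu}$ for some $\bar\nu$ strongly isomorphic to $\bar\eta$.
\end{enumerate}
\end{fact}

It is convenient to forget whether one node of a tuple is the meet of two others.

\begin{definition}
Finite tuples $\bar\eta,\bar\nu$ are \emph{similar} if $\eta_i\mapsto\nu_i$ is an isomorphism for $\unlhd$ and restricts to a strong isomorphism on every antichain. A tree $(b_\eta)$ is \emph{indiscernible over $Z$} if it satisfies (1) above with ``similar'' in place of ``strongly isomorphic''. It is \emph{based on $(a_\eta)$ over $Z$} if it satisfies (2) with the same change.
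\end{definition}

Suppose a finite set $E$ avoids the cone above $r$. All nodes of that cone stand in the same relation to $E$, so similar tuples in the cone remain similar after adjoining $E$. Thus a cone of a tree indiscernible over $Z$ is a copy of that tree, and is indiscernible over $Za_E$.

\begin{lemma}\label{lem:trees}\leavevmode
\begin{enumerate}
\item For any tree $(a_\eta)$ and set $Z$, some tree is indiscernible over $Z$ and based on $(a_\eta)$ over $Z$. In particular, ATP has indiscernible witnesses.
\item If $(a_\eta)$ is indiscernible over $Z$, then the $a_\eta$ extend to enumerations of the sets $\acl(Za_\eta)$ which form a tree indiscernible over $\acl(Z)$. The same holds for the algebraic closure of any reduct.
\item If $(a_\eta)$ is indiscernible and $\eta\ne\nu$, then $a_\eta\cap a_\nu$ is the set of entries that are constant on the tree. We call this set the \emph{kernel}.
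\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $e(\eta)=\langle0,\eta(0),0,\eta(1),\dots,0,\eta(n-1)\rangle$ for $\eta$ of length $n$. Then $e(\bar\eta)$ is similar to $\bar\eta$. Incomparable nodes in the image of $e$ have a meet of odd length. Hence each non-maximal member of $e(\bar\eta)$ lies inside an edge of the finite tree generated by the maximal members, or below its root, and its place is determined by $\unlhd$. So $e$ sends similar tuples to strongly isomorphic tuples. Now take $(b_\eta)$ from Fact \ref{fact:modeling} and use $(b_{e(\eta)})$.

(2) Choose enumerations with the same type over $Z$ and apply (1) over $\acl(Z)$. An automorphism over $Z$ moves the new copy of $(a_\eta)$ back to $(a_\eta)$, and it preserves the set $\acl(Z)$.

(3) Suppose $a_\eta(i)=a_\nu(j)$, where without loss $\nu\ntrianglelefteq\eta$. As $(\eta,\nu)$ and $(\eta,\nu0)$ are similar, $a_\nu(j)=a_{\nu0}(j)$. So the $j$th entries agree on all comparable pairs, and are constant.
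\end{proof}

\section{Antichain types}\label{sec:types}

Fix a tree $(a_\eta)$ indiscernible over $Z$.

\begin{definition}
An \emph{antichain type} over $Z$ is a set $\Sigma(x)$ of formulas $\psi(x,a_{\bar\eta})$, where $\psi$ is over $Z$ and $\bar\eta$ enumerates a finite antichain, such that
\begin{enumerate}
\item $\Sigma$ is closed under replacing $\bar\eta$ by a similar tuple;
\item $\Sigma|X$ is consistent for each antichain $X$.
\end{enumerate}
Here $\Sigma|X$ consists of the members of $\Sigma$ whose nodes lie in $X$. We call $\Sigma$ \emph{complete} if it contains each such $\psi(x,a_{\bar\eta})$ or its negation.
\end{definition}

If $(a_\eta)$ witnesses ATP for $\varphi$, then $\{\varphi(x,a_\eta):\eta\in\tree\}$ is an inconsistent antichain type.

\begin{lemma}\label{lem:twin}
For each antichain type $\Sigma(x)$ there are $b$ and a tree $(a'_\eta)$, indiscernible over $Zb$, such that
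\begin{enumerate}
\item $a'_{\bar\eta}\equiv_Z a_{\bar\eta}$ for each antichain $\bar\eta$;
\item $\models\psi(b,a'_{\bar\eta})$ for each $\psi(x,a_{\bar\eta})\in\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s(\eta)=\langle\eta(0)+1,\dots,\eta(n-1)+1,0\rangle$ for $\eta$ of length $n$. The image of $s$ is an antichain, and $s$ sends each antichain to a similar one. Let $b$ realize $\Sigma$ on the image of $s$. Apply Lemma \ref{lem:trees}(1) to $(a_{s(\eta)})$ over $Zb$.
\end{proof}

We call $b,(a'_\eta)$ a \emph{twin} for $\Sigma$. If $(a'_\eta)$ is indiscernible over $ZB$, then by (1)
\[
\Sigma[B]:=\{\psi(x',a_{\bar\eta}):\bar\eta\text{ is an antichain and }\models\psi(B,a'_{\bar\eta})\}
\]
is a complete antichain type. In particular, $\Sigma$ extends to the complete antichain type $\Sigma[b]$.

\begin{theorem}\label{thm:lift}
Let $\Sigma(x)$ be an antichain type over $Z$. Suppose that no conjunction $\bigwedge_i\psi_i(x,y_i)$ of formulas occurring in $\Sigma$ has ATP. Then $\Sigma$ has a realization $b$ such that $(a_\eta)$ is indiscernible over $Zb$.
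\end{theorem}

\begin{proof}
We show that $\Sigma|F$ is consistent for each finite $F$, by induction on the number of non-maximal elements of $F$. If there are none, then $F$ is an antichain.

Otherwise, let $r$ be maximal among the non-maximal elements. Then $G=\{\nu\in F:r\lhd\nu\}$ is an antichain, and $E=F\setminus(G\cup\{r\})$ avoids the cone above $r$. No antichain contains both $r$ and a member of $G$, so
\[
\Sigma|F=\Sigma|(E\cup\{r\})\ \cup\ \Sigma|(E\cup G).
\]
Suppose this is inconsistent. Then there are finite conjunctions $\psi(x,a_r)$ and $\chi(x,a_G)$ from these two sets which contradict each other. We suppress their parameters from $Za_E$. For $\sigma\in\tree$ and $e$ as in the proof of Lemma \ref{lem:trees}, put
\[
r_\sigma=r\,e(\sigma)\,0,\qquad G_\sigma=r\,e(\sigma)\,1\,G,\qquad
\theta_\sigma(x)=\psi(x,a_{r_\sigma})\wedge\chi(x,a_{G_\sigma}).
\]

If $\sigma\lhd\tau$, then $r_\sigma$ lies below all of $G_\tau$. So $(E,r_\sigma,G_\tau)$ is similar to $(E,r,G)$, and $\theta_\sigma\wedge\theta_\tau$ is inconsistent.

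If $X$ is a finite antichain, then $Y=\bigcup_{\sigma\in X}(\{r_\sigma\}\cup G_\sigma)$ is an antichain above $r$. The non-maximal elements of $E\cup Y$ lie in $E$ and are non-maximal in $F$. They do not include $r$, so $\Sigma|(E\cup Y)$ is consistent by induction. It contains the conjuncts of $\theta_\sigma$ for every $\sigma\in X$.

Thus $\psi\wedge\chi$ has ATP, contrary to the hypothesis. This completes the induction.

Let $b$ realize $\Sigma$, and take a tree indiscernible over $Zb$ and based on $(a_\eta)$ over $Zb$. It has the type of $(a_\eta)$ over $Z$, and $b$ realizes the corresponding copy of $\Sigma$. Move it back by an automorphism over $Z$.
\end{proof}

In particular, the theorem applies to the part of an antichain type that lies in the language of an NATP reduct. It also gives the one-variable theorem of \cite{AKL}, in a relative form.

\begin{corollary}\label{cor:one}
Let $P$ be a definable subset of $\M$ such that no formula $P(x)\wedge\varphi(x,y)$ with $|x|=1$ has ATP. Then every antichain type $\Sigma(x_1,\dots,x_n)$ containing all $P(x_i)$ is consistent. In particular, a theory with ATP has ATP in one variable.
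\end{corollary}

\begin{proof}
We may assume that $\Sigma$ is complete. Conjoin $P(x_1)$ to each formula of $\Sigma$ in the variable $x_1$ alone. By Theorem \ref{thm:lift}, these formulas have a realization $b_1$ with the tree indiscernible over $Zb_1$. By completeness, $\Sigma(b_1,x_2,\dots,x_n)$ is an antichain type over $Zb_1$. Now use induction on $n$.
\end{proof}

\section{Fra\"iss\'e limits}\label{sec:fraisse}

In this section languages are finite and relational. Fra\"iss\'e classes have the strong amalgamation property (SAP), also over the empty set, and their limits eliminate quantifiers.

For a class $\K$, let $\K_{pfc}$ consist of the finite structures with a sort of \emph{objects} and a sort of \emph{parameters}, in which each parameter puts a member of $\K$ on the set of objects. For classes $\K_0,\K_1$ in disjoint languages, let $\K_0\oplus\K_1$ consist of the finite structures whose two reducts lie in $\K_0$ and $\K_1$.

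\begin{fact}\label{fact:fraisse}\leavevmode
\begin{enumerate}
\item \cite[Lemmas 6.3, 6.4]{CR} $\K_{pfc}$ is a Fra\"iss\'e class. In a model of the theory of its limit, each parameter defines a model of the theory of the limit of $\K$.
\item (See \cite{Bod}.) $\K_0\oplus\K_1$ is a Fra\"iss\'e class, and the two reducts of its limit are the limits of $\K_0$ and $\K_1$.
\end{enumerate}
\end{fact}

\begin{theorem}
If the limits of $\K,\K_0,\K_1$ are NATP, then so are the limits of $\K_{pfc}$ and $\K_0\oplus\K_1$.
\end{theorem}

\begin{proof}
Suppose $\varphi(x,y)$ has ATP in one of the latter two. Take an indiscernible witness $(a_\eta)$ with kernel $M$, and a complete antichain type $\Sigma(x)$ over $M$ containing all $\varphi(x,a_\eta)$. If $\Sigma$ equates a variable with an entry of $a_\eta$, it does so at two incomparable nodes, so that entry is in $M$. After deleting such variables and repeated ones, we may assume $\Sigma$ says that the entries of $x$ are distinct and outside each $a_\eta$.

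Regard $x$ as a set of new points, and put $N=x\cup a_\emptyset\cup a_0$. The three \emph{faces} $x\cup a_\emptyset$, $x\cup a_0$ and $a_\emptyset\cup a_0$ carry structures, given by $\Sigma$ for the first two and by $\M$ for the third. These agree on the overlaps $x\cup M$, $a_\emptyset$ and $a_0$. It suffices to extend them to a member of the class with universe $N$. Indeed, embedding $N$ in $\M$ over $a_\emptyset a_0$ then realizes $\varphi(x,a_\emptyset)\wedge\varphi(x,a_0)$, by quantifier elimination.

For the sum, Theorem \ref{thm:lift} realizes the part of $\Sigma$ in each of the two languages. This gives both reducts on $N$.

For the parametrization, we need a structure on the objects of $N$ for each parameter $p\in N$. If $p\in M$, apply Theorem \ref{thm:lift} to the part of $\Sigma$ in the language of the structure defined by $p$. If $p\notin M$, then $p$ lies in exactly two faces. Their union is $N$, so SAP gives the required structure.
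\end{proof}

\section{Dense/co-dense expansions}\label{sec:dense}

We begin with a lemma about an arbitrary theory with a unary predicate $P$. Suppose some finite tuples are called \emph{good}, that this notion is invariant under automorphisms, and that each finite tuple is contained in a good one.

\begin{lemma}\label{lem:dichotomy}
If the theory has ATP, then there are $\varphi(x,y)$ with $|x|=1$, an indiscernible witness $(a_\eta)$ of good tuples, and a complete antichain type $\Sigma(x)$ containing all $\varphi(x,a_\eta)$, such that
\begin{enumerate}
\item[(a)] $\bigcup_{i<n}\Sigma(x_i)\cup\{x_i\neq x_j:i<j<n\}$ is an antichain type for every $n$;
\item[(b)] either $P(x)\in\Sigma$, or no realization of $\Sigma|\{\eta\}$ lies in $\acl(a_\eta P)$, for any $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\varphi$ with ATP and $|x|=1$, implying $P(x)$ if possible. Enlarge the tuples of an indiscernible witness to good tuples of a single type, apply Lemma \ref{lem:trees}(1), and choose any complete $\Sigma$ containing all $\varphi(x,a_\eta)$.

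(a) Let $X$ be a finite antichain. Up to similarity, some infinite chain is incomparable with all of $X$. Then $\Sigma|X$ is consistent with each of the pairwise inconsistent formulas $\varphi(x,a_\nu)$ along this chain. So it has infinitely many realizations.

(b) Suppose both alternatives fail. By the choice of $\varphi$, the hypothesis of Corollary \ref{cor:one} holds for $P$. Moreover, $\Sigma$ contains a formula $\exists z\in P^n\,\theta(x,z,a_1)$, where $\theta$ has at most $k$ solutions in $x$ for each $z$. For $\nu$ in the cone above $\langle0\rangle$, consider
\[
z\in P^n\ \wedge\ \exists x\,\big(\theta(x,z,a_1)\wedge\varphi(x,a_\nu)\big).
\]
These formulas form an antichain type over $a_1$, since $\langle1\rangle$ is incomparable with that cone. Any $k+1$ of them along a chain are inconsistent. This contradicts Corollary \ref{cor:one}.
\end{proof}

Now let $T$ be a geometric $\CL$-theory, and let $T^*$ be one of the following expansions by a dense and co-dense predicate $P$:
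\begin{itemize}
\item the theory of lovely pairs \cite{BV10}, where $P$ is an elementary substructure;
\item the theory of $H$-structures \cite{BV16}, where $P$ is algebraically independent;
\item the theory $T_G$ of \cite{BDV}, where $P$ is a generic $R$-submodule. Here $T$ expands the theory of vector spaces over a field $\mathbb F\supseteq R$ of characteristic $0$, eliminates quantifiers, and satisfies $\acl=\dcl=\operatorname{span}_{\mathbb F}$.
\end{itemize}
Call a finite tuple $a$ good if it is independent from $P$ over $a\cap P$ in the pregeometry $\acl_\CL$. Any finite tuple becomes good after adding finitely many elements of $P$.

\begin{fact}\label{fact:dense}
The following hold in a monster model of $T^*$.
\begin{enumerate}
\item Each non-algebraic $\CL$-type in one variable over a finite set $Z$ is realized outside $\acl_\CL(ZP)$. For lovely pairs and $H$-structures, it is also realized in $P$.
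\item Let $a$ be good, and let the elements $b,b'$ have the same $\CL$-type over $a$. If both are outside $\acl_\CL(aP)$, then $b\equiv_ab'$. The same holds if both are in $P$, provided that in the case of $T_G$ they have the same $R$-module type over $a\cap P$.
\item In $T_G$, let $B$ be the span of a good tuple and $g\in P\setminus B$. Each non-algebraic $\CL$-type in one variable over $B$ is realized by an element of $P$ with the $R$-module type of $g$ over $B\cap P$.
\end{enumerate}
\end{fact}

See \cite{BV10,BV16} and \cite[Propositions 2.9, 2.11]{BK} for the first two theories, and \cite[3.14, 3.16, 3.20, 3.22, 5.8]{BDV} for $T_G$.

\begin{theorem}
If $T$ is NATP, then so is $T^*$.
\end{theorem}

\begin{proof}
Otherwise, take $\varphi,(a_\eta),\Sigma$ from Lemma \ref{lem:dichotomy}. By (a) and Theorem \ref{thm:lift}, the $\CL$-part of $\Sigma$ has infinitely many realizations. So its restriction to $a_\emptyset a_0$ extends to a non-algebraic complete $\CL$-type over any given small set containing $a_\emptyset a_0$.

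If $P(x)\notin\Sigma$, realize this restriction by some $b\notin\acl_\CL(a_\emptyset a_0P)$. If $P(x)\in\Sigma$, realize it by some $b\in P$. In the case of $T_G$, we also make this $b\in P$ realize the $R$-module part of $\Sigma$ over $a_\emptyset a_0$. This is possible by Fact \ref{fact:dense}(3). Indeed, modules are stable, so by (a) and Theorem \ref{thm:lift} that part has infinitely many realizations, hence one outside the span of a good tuple containing $a_\emptyset a_0$.

By (b) and Fact \ref{fact:dense}(2), $b$ realizes both $\Sigma|\{\emptyset\}$ and $\Sigma|\{0\}$. Hence it satisfies $\varphi(x,a_\emptyset)\wedge\varphi(x,a_0)$, a contradiction.
\end{proof}

\section{Generic expansions}\label{sec:generic}

Let $T_1,T_2$ be theories in disjoint languages $\CL_1,\CL_2$, both eliminating $\exists^\infty$. Write $\acl_i$ and $\tp_i$ for algebraic closure and types in $\CL_i$. An $\CL_i$-formula $\varphi_i(x,d)$ is \emph{large} if it has a solution whose entries are distinct and outside $\acl_i(d)$. This is a definable condition on $d$ \cite[Lemma 2.3]{CP}.

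The \emph{generic union} $\widetilde T$ consists of $T_1\cup T_2$ and axioms saying that a large $\CL_1$-formula $\varphi_1(x,d)$ and a large $\CL_2$-formula $\varphi_2(x,d)$ always have a common solution. This is the theory considered in \cite[Section 5]{AKLL}; the construction goes back to Winkler \cite{Win}.

Work in a monster model of $\widetilde T$. A set is \emph{closed} if it is closed under both $\acl_1$ and $\acl_2$. The next lemma is standard (cf. \cite{CP}).

\begin{lemma}\label{lem:glue}\leavevmode
\begin{enumerate}
\item Let $D$ be closed, and let $u_1,u_2$ be tuples with the same index set, each with distinct entries outside $D$. Then $\tp_1(u_1/D)\cup\tp_2(u_2/D)$ is consistent.
\item A map with closed domain which is elementary for both $\CL_1$ and $\CL_2$ is elementary.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) All formulas in the two types are large.

(2) Such a map $f$ has closed image and is an isomorphism of substructures. Let $D$ be its domain, and let $v$ enumerate $D'\setminus D$ for some closed $D'\supseteq D$. By (1), the images under $f$ of $\tp_1(v/D)$ and $\tp_2(v/D)$ have a common realization. So $f$ extends to such a map on $D'$, and these maps form a back-and-forth system.
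\end{proof}

The following lemma holds in any theory. It will take the place of all assumptions on the geometry of $T_1$ and $T_2$.

\begin{lemma}\label{lem:thick}
If $\varphi$ has ATP, then some witness $(a_\eta)$ extends to an indiscernible tree $(A_\eta)$ of algebraically closed tuples such that, for $\eta\lhd\nu\lhd\xi$,
\[
\acl(A_\eta A_\nu)\cap\acl(A_\eta A_\xi)=A_\eta,\qquad
\acl(A_\eta A_\xi)\cap\acl(A_\nu A_\xi)=A_\xi.
\]
\end{lemma}

\begin{proof}
We replace each node by a chain of type $\Z$. Start with an indiscernible witness $(a_\eta)$. For $n<\omega$, let $h(\eta)$ be obtained by inserting $0^{2n+1}$ before each entry of $\eta$, and attach to $\eta$ the block $(a_{h(\eta)0^j})_{j\le2n}$. The middle terms of these blocks witness ATP, and the blocks along any chain concatenate to an indiscernible sequence. By compactness, there are blocks $J_\eta$ indexed by $\Z$ with the same two properties. Enumerate the sets $A_\eta=\acl(J_\eta)$ with a single type, and apply Lemma \ref{lem:trees}(1).

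Let $c$ lie in the first intersection. It is algebraic over $FG$ and over $FG'$, for some finite parts $F,G,G'$ of $J_\eta,J_\nu,J_\xi$ respectively. The segment of the sequence $J_\eta J_\nu J_\xi$ strictly between $F$ and $G'$ is infinite and indiscernible over $FG'$, hence over $FG'c$. It contains $G$ and a final segment of $J_\eta$. Sliding $G$ into $J_\eta$ shows that $c\in A_\eta$. The second equality follows by reversing the order.
\end{proof}

\begin{theorem}\label{thm:generic}
If $T_1$ and $T_2$ are NATP, then so is $\widetilde T$.
\end{theorem}

\begin{proof}
Suppose $\varphi$ has ATP, and take $(A_\eta)$ from Lemma \ref{lem:thick}. Let $b,(A'_\eta)$ be a twin for $\{\varphi(x,a_\eta)\}_\eta$. By Lemma \ref{lem:trees}, the sets $\acl(bA'_\eta)$ form an indiscernible tree, and they pairwise meet in its kernel $B$. Note that $B$ contains $b$, and that $(A'_\eta)$ is indiscernible over $B$. Put
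\[
\mu=\emptyset,\qquad\nu=\langle0\rangle,\qquad C=\acl(bA'_\mu),\qquad D=\acl(A_\mu A_\nu).
\]

Fix $i\in\{1,2\}$. By Theorem \ref{thm:lift}, the $\CL_i$-part of $\Sigma[B]$ has a realization $B_i$ over which $(A_\eta)$ is indiscernible. Put $E_\eta=\acl_i(B_iA_\eta)$.

\begin{Claim}
$E_\mu\cap D=A_\mu$, $\ E_\nu\cap D=A_\nu$, and $E_\mu\cap E_\nu=B_i$.
\end{Claim}

Suppose a set $Y$ has arbitrarily many conjugates over $W$ which pairwise meet in a subset $W_0$ of $W$. Then $\acl(W)\cap Y\subseteq W_0$, since an element of $Y\setminus W_0$ has arbitrarily many conjugates over $W$. We apply this three times.
\begin{itemize}
\item The sets $\acl(A_\mu A_{0^n})$, $n\geq1$, are conjugates of $D$ over $B_iA_\mu$. They pairwise meet in $A_\mu$.
\item The sets $\acl(A_{0^k}A_{0^n})$, $k<n$, are conjugate over $B_iA_{0^n}$ and pairwise meet in $A_{0^n}$. Moving $A_{0^n}$ to $A_\nu$ over $B_i$ gives $n$ conjugates of $D$ over $B_iA_\nu$ which pairwise meet in $A_\nu$.
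\item The sets $E_{\langle n\rangle}$, $n<\omega$, are conjugates of $E_\nu$ over $B_iA_\mu$. They pairwise meet in $B_i$, because $B_iA_{\langle n\rangle}A_{\langle m\rangle}$ has the $\CL_i$-type of $BA'_{\langle n\rangle}A'_{\langle m\rangle}$.
\end{itemize}
This proves the Claim.

For $\eta\in\{\mu,\nu\}$, extend $BA'_\mu\mapsto B_iA_\eta$ to an $\CL_i$-elementary map $g^i_\eta$ on $C$. By Neumann's lemma, we can make $g^i_\eta(C)\setminus E_\eta$ avoid any given small set. Make it avoid $D\cup E_\nu$ for $\eta=\mu$, and then $D\cup g^i_\mu(C)$ for $\eta=\nu$. The Claim gives
\[
g^i_\mu(C)\cap D=A_\mu,\qquad g^i_\nu(C)\cap D=A_\nu,\qquad g^i_\mu(C)\cap g^i_\nu(C)=B_i.
\]

Consequently the equalities among the entries of $(D,g^i_\mu(C),g^i_\nu(C))$ are the same for $i=1$ and $i=2$. Delete repetitions and entries in $D$, and apply Lemma \ref{lem:glue}(1). We obtain maps $g_\mu,g_\nu$ on $C$ which are elementary for both languages, agree on $B$, and send $A'_\mu$ to $A_\mu$ and $A_\nu$ respectively. They are elementary by Lemma \ref{lem:glue}(2). So $g_\mu(b)=g_\nu(b)$ satisfies $\varphi(x,a_\mu)\wedge\varphi(x,a_\nu)$, a contradiction.
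\end{proof}

\section{The pair of an algebraically closed field and its distinguished subfield}\label{sec:pair}

Let $T$ be a theory of fields, possibly with extra structure. A model of $\ACF_T$ is an algebraically closed field of infinite degree over a named subfield $P\models T$, the extra structure being trivial outside $P$.

\begin{fact}[{\cite[3.13, 3.14, 5.22]{DKN}}]\label{fact:pair}
In a monster model of $\ACF_T$:
\begin{enumerate}
\item For each finite $a$, there are elements transcendental over $P(a)$, and any two of them are conjugate over $a$.
\item Each definable subset of $P^n$ is definable with parameters in the model $P$ of $T$.
\end{enumerate}
\end{fact}

Recall that \emph{TP$_1$} asks for a tree of instances of a formula with consistent paths and inconsistent incomparable pairs. \emph{TP$_2$} asks for an array in which choices of one instance from each row are consistent, and pairs within a row are inconsistent. Both can be witnessed in one variable \cite{CR,Che}, and by indiscernible trees or arrays \cite{KKS}.

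Requiring inconsistency only for $k$ pairwise incomparable nodes, or for $k$ entries of a row, gives the same properties of theories \cite{KK}. The analogue for ATP, with $k$ nodes of a chain, is immediate from Lemma \ref{lem:trees}(1) and Theorem \ref{thm:lift}.

\begin{theorem}
If $T$ is NATP, NTP$_1$ or NTP$_2$, then so is $\ACF_T$.
\end{theorem}

\begin{proof}
Suppose $\varphi(x,y)$, with $|x|=1$, has ATP, TP$_1$ or TP$_2$ in $\ACF_T$, with indiscernible witness $(a_i)$. No solution of $\varphi(x,a_i)$ is transcendental over $P(a_i)$. Otherwise, by Fact \ref{fact:pair}(1), a single element would satisfy any two given instances.

Choose an index $*$ and a copy $I$ of the index set as follows. For ATP, take $\langle1\rangle$ and the cone above $\langle0\rangle$. For TP$_1$, take the root and that cone. For TP$_2$, take an entry of the first row and the remaining rows. Each consistency requirement in $I$ still holds after adding $*$, and the $a_i$ with $i\in I$ have the same type over $a_*$.

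By compactness, $\varphi(x,a_*)$ implies $\exists z\in P^n\,\theta(x,z)$ for some $\theta$ over $a_*$ with at most $k$ solutions in $x$ for each $z$. For $i\in I$, put
\[
X_i=\{z\in P^n:\ \models\exists x\,(\theta(x,z)\wedge\varphi(x,a_i))\}.
\]
These sets meet all the consistency requirements. If $k+1$ instances of $\varphi$ are pairwise inconsistent, then the corresponding sets have empty intersection. By Fact \ref{fact:pair}(2) and conjugacy over $a_*$, the $X_i$ are defined in $P\models T$ by instances of one formula. Hence $T$ has the same property as $\varphi$.
\end{proof}

\section{Examples}\label{sec:examples}

The theorems above show, for instance, that the parametrization of DLO and algebraically closed fields with a generic linear order are NATP. Both have TP$_2$ and SOP \cite[Section 7]{AKLL}. It remains to treat $\ACFO$, where the two reducts share the multiplicative group.

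\subsection{Circular orders on multiplicative groups}

All circular orders are translation invariant. Let $\ACFO^-$ be the theory of algebraically closed fields $K$ with a circular order on $K^\times$. We write $Z^\alg$ for the algebraic closure of the field generated by $Z$, and $G\cdot G'$ for the product of two subgroups of $K^\times$.

\begin{fact}\label{fact:ACFO}\leavevmode
\begin{enumerate}
\item \cite{Tran} $\ACFO^-$ has a model companion, $\ACFO$.
\item (Rieger; see \cite{Fuchs}.) Let $H$ be a linearly ordered abelian group, and let $u>0$ have cofinal multiples. The order of $[0,u)$ induces a circular order on $H/\Z u$. Every circularly ordered abelian group arises from a unique such pair $(H,u)$, its \emph{cover}. The cover of a subgroup is its preimage.
\item (See \cite{Fuchs}.) Every translation-invariant partial order on a torsion-free abelian group extends to a translation-invariant linear order.
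\end{enumerate}
\end{fact}

\begin{remark}\label{rem:NIP}
No quantifier-free formula of a circularly ordered abelian group has ATP. Indeed, identify the group with $[0,u)$ under addition modulo $u$. The formula becomes a Boolean combination of inequalities $s(x)<t(y)$ in the cover, so it does not have the independence property.
\end{remark}

\begin{lemma}\label{lem:orders}
Let $K$ be algebraically closed, and let $G_1,G_2$ be divisible subgroups of $K^\times$ containing all roots of unity. Circular orders on $G_1$ and $G_2$ which agree on $G_0=G_1\cap G_2$ extend to one circular order on $K^\times$.
\end{lemma}

\begin{proof}
Let $(H_j,u)$ be the cover of $G_j$, and let $H$ be the pushout of the abelian groups $H_1,H_2$ over $H_0$. Then $H/\Z u=G_1\cdot G_2$. The group $H/H_1\cong G_2/G_0$ is torsion-free, because $G_0$ contains all roots of its elements. Hence $H$ is torsion-free.

If $h_1+h_2=0$ with $0\le h_j\in H_j$, then both terms lie in $H_0$, so both vanish. Thus $H_1^{\ge0}+H_2^{\ge0}$ is the positive cone of a partial order on $H$. Extend it to a linear order; the multiples of $u$ are cofinal.

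Since $G_1\cdot G_2$ is divisible and contains the torsion, $K^\times=(G_1\cdot G_2)\times V$ with $V$ torsion-free. Order $V$ linearly and $H\times V$ lexicographically. Then $(H\times V,(u,0))$ is the cover of the required order.
\end{proof}

Two models of $\ACFO^-$ with a common submodel can be placed in one algebraically closed field so that they meet exactly in that submodel. So Lemma \ref{lem:orders} shows that $\ACFO^-$ has amalgamation, and $\ACFO$ is its model completion. In a monster model $\M$ of $\ACFO$, this has two consequences. Embeddings of a small algebraically closed subfield $D$ into $\M$ which preserve the circular order are elementary. Every small model of $\ACFO^-$ extending $D$ embeds in $\M$ over $D$.

The next lemma uses the same specialization idea as the lemma on products of fields in \cite[Section 7.5]{AKLL} (cf. \cite{CH}).

\begin{lemma}\label{lem:fields}
Let $A,A',B$ be algebraically closed fields, algebraically independent over a common algebraically closed subfield $M$. Put $C=(BA)^\alg$, $C'=(BA')^\alg$ and $D=(AA')^\alg$. Then
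\[
C^\times\cap(C'^\times\cdot D^\times)=B^\times\cdot A^\times.
\]
\end{lemma}

\begin{proof}
Only $\subseteq$ needs proof. Let $c=c'd$ with $c\in C^\times$, $c'\in C'^\times$ and $d\in D^\times$. There are a finite tuple $\alpha$ from $A'$ and polynomials $f$ over $B$ and $g$ over $A$ such that $c'$ and $d$ are roots of the nonzero polynomials $f(\alpha,X)$ and $g(\alpha,X)$. So $\alpha$ satisfies the following formula over $C$ in the variable $t$:
\begin{quote}
$f(t,X)$ and $g(t,X)$ are nonzero, and $c$ is the product of a root of the first and a root of the second.
\end{quote}
By independence, the field type of $\alpha$ over $C$ is finitely satisfiable in $M$. So the formula holds for some $t$ in $M$, and then the two roots lie in $B$ and $A$.
\end{proof}

\subsection{ACFO is NATP}

\begin{theorem}
$\ACFO$ is NATP. Hence so is the structure $\ACFO_p^\times$ induced on the multiplicative group, in every characteristic $p$.
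\end{theorem}

\begin{proof}
Suppose $\varphi(x,y)$ has ATP, with indiscernible witness $(a_\eta)$. The transcendence degree of $a_{0^n}$ over its predecessors is non-increasing in $n$, so it is constant from some $N$ on. Put $M=\{a_{0^n}:n<N\}^\alg$, and replace the tree by its cone above $0^N$. By Lemma \ref{lem:trees}(2), the fields $A_\eta=(Ma_\eta)^\alg$ form a tree indiscernible over $M$. By the choice of $N$, the fields $A_{0^n}$ are independent over $M$. Let $b,(A'_\eta)$ be a twin over $M$ for $\{\varphi(x,a_\eta)\}_\eta$, and put
\[
\mu=\emptyset,\quad\nu=\langle0\rangle,\quad B=(Mb)^\alg,\quad C=(BA'_\mu)^\alg,\quad D=(A_\mu A_\nu)^\alg.
\]
By Lemma \ref{lem:trees}(2), $(A'_\eta)$ is indiscernible over $B$, so $\Sigma[B]$ is defined.

We apply Theorem \ref{thm:lift} twice. As ACF is stable, the part of $\Sigma[B]$ in the language of fields is realized by a field $B_1\supseteq M$. By Remark \ref{rem:NIP}, its quantifier-free part in the language of circularly ordered groups, restricted to nonzero entries, is realized by a group $B_2\supseteq M^\times$. We choose them so that $(A_\eta)$ is indiscernible over $MB_1$ and over $MB_2$.

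Each $B_i$ is algebraically independent from $D$ over $M$. Otherwise some finite tuple from $B_i$ would, by indiscernibility, depend over $M$ on each of the pairs $A_{0^{2n}}A_{0^{2n+1}}$. These pairs are independent over $M$, so this is impossible for a tuple of finite transcendence degree.

We now put new circular orders on three groups.
\begin{itemize}
\item For $\eta\in\{\mu,\nu\}$, the map $BA'_\mu\mapsto B_1A_\eta$ extends to a field isomorphism $g_\eta$ from $C$ onto $C_\eta=(B_1A_\eta)^\alg$. Transport the order of $C^\times$ to $C_\eta^\times$.
\item Both $B_1^\times$ and $B_2$ meet $D^\times$ in $M^\times$. So the entrywise isomorphism $B_2\to B_1^\times$ and the identity on $D^\times$ extend to an isomorphism from $B_2\cdot D^\times$ onto $G=B_1^\times\cdot D^\times$. Use it to transport the order of $B_2\cdot D^\times$ to $G$.
\end{itemize}
The order on $D^\times$ is unchanged. By the choice of $B_2$, the orders of $G$ and $C_\eta^\times$ agree on $B_1^\times\cdot A_\eta^\times$. Lemma \ref{lem:fields} gives
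\[
C_\mu^\times\cap G=B_1^\times\cdot A_\mu^\times,\qquad
C_\nu^\times\cap(C_\mu^\times\cdot G)=B_1^\times\cdot A_\nu^\times.
\]
Apply Lemma \ref{lem:orders} in $K=(C_\mu C_\nu)^\alg$, first to $C_\mu^\times$ and $G$, and then to $C_\nu^\times$ and $C_\mu^\times\cdot G$. This yields an order on $K^\times$ extending all three orders.

Embed the resulting model of $\ACFO^-$ in $\M$ over $D$. Then $g_\mu$ and $g_\nu$ become order-preserving, hence elementary, embeddings of $C$ into $\M$. They agree on $b$ and send $A'_\mu$ to $A_\mu$ and $A_\nu$ respectively. So the image of $b$ satisfies $\varphi(x,a_\mu)\wedge\varphi(x,a_\nu)$, a contradiction.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\end{document}
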